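\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A Short Proof of the Liouville Type Property and of the Spreading Speeds for Periodic KPP Equations with a Localized Inhomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
This paper concerns the KPP equation
$$
u_t=\cA u+uf(t,x,u),\quad x\in\RR^N\ \text{or}\ \ZZ^N,
$$
with random, nonlocal, or discrete dispersal $\cA$, in a time periodic medium that becomes spatially periodic at infinity. Kong and Shen proved that, when zero is unstable for the limit medium, the equation has exactly one time periodic strictly positive solution, that this solution is stable, and that it invades at the speeds of the limit medium. We give a short proof of their three theorems that handles the three operators together. It uses no principal eigenfunction and no earlier result on periodic KPP equations. Existence and all lower bounds on spreading come from moving a small bump along finitely many straight segments.

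\section{Introduction}

We study the equation
\begin{equation}\label{main}
u_t=\cA u+uf(t,x,u),\quad x\in\cH,
\end{equation}
as a localized perturbation of the time and space periodic equation
\begin{equation}\label{per}
u_t=\cA u+uf_0(t,x,u),\quad x\in\cH.
\end{equation}
The growth rates $f$ and $f_0$ are $T$-periodic in $t$ and decreasing in $u$, and $f-f_0\to0$ as $|x|\to\infty$. The dispersal is of one of the following kinds:
\begin{align*}
&\text{random:}&&\cH=\RR^N,&&\cA u=\Delta u;\\
&\text{nonlocal:}&&\cH=\RR^N,&&\cA u(x)=\textstyle\int\kappa(y-x)u(y)\,dy-u(x);\\
&\text{discrete:}&&\cH=\ZZ^N,&&\cA u(x)=\textstyle\sum_{|k|=1}a_k\big(u(x+k)-u(x)\big).
\end{align*}
As in \cite{KS1,KS2}, the $a_k$ are positive, and $\kappa$ is a smooth probability density that is positive on an open ball about the origin and zero outside it. No symmetry is assumed.

Positive periodic solutions of \eqref{per} are studied in \cite{Nad,RS}, and its spreading speeds in \cite{GF,RSZ,Wei}, among many other works. Kong and Shen treated \eqref{main} first for autonomous perturbations of a homogeneous medium \cite{KS1}, and then in the present generality \cite{KS2}. Spreading in other heterogeneous media has been approached through generalized principal eigenvalues (see \cite{BHN,BN} for local diffusion and \cite{LZ1,LZ2} for the other two operators), and through monotone systems on the line whose limit system is assumed to spread \cite{YZ}. We know of no proof of the full results of \cite{KS2} other than the original one. We reprove them here, in the following form.

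\medskip
\noindent$\bullet$ (Liouville type property and stability) {\it A time periodic strictly positive solution of \eqref{main} attracts all strictly positive data at an exponential rate, so there is at most one (Theorem \ref{thm1}(1),(2)).}

\medskip
\noindent$\bullet$ (Existence and tail property) {\it Such a solution exists when zero is linearly unstable for \eqref{per}, and at spatial infinity it approaches that of \eqref{per} (Theorem \ref{thm1}(3),(4)).}

\medskip
\noindent$\bullet$ (Spreading speeds and spreading features) {\it In that case every nonnegative spreading speed of \eqref{per} is inherited by \eqref{main}, and the speeds of \eqref{per} also govern data carried by a strip or a ball (Theorems \ref{thm2} and \ref{thm3}).}

\medskip
The proof in \cite{KS2} imports the existence and spreading theories for \eqref{per}, as well as the principal eigenvalue theory of nonlocal operators. It then builds separate lower bounds for existence, for half spaces, for strips, and for balls. We replace all of this by two observations. First, superadditivity and the separation of two convex sets in the plane show that the linearization of \eqref{per} carries a fixed bump above a translate of itself, with a velocity whose component in a given direction is almost the spreading speed (Proposition \ref{steps}). Second, for \eqref{main} such a step loses nothing far from the origin and a fixed factor near it, while a straight segment of any length contains only boundedly many steps near the origin (Lemma \ref{walk}). The remaining assertions follow from the logistic equation and the variation of constants formula. Apart from textbook facts, the only result we quote is the equality of the spectral and growth bounds for positive semigroups on spaces of continuous functions.

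Several ideas come from earlier work. Iterating a bump far from the inhomogeneity appears in the proof of \cite[Theorem 2.3]{KS2} and in \cite[Section 2]{YZ}; in both, the bump is supplied by the spreading property of the nonlinear limit equation. Superadditivity combined with convex duality is the approach to Cram\'er's theorem due to Lanford and to Bahadur and Zabell, and we follow its dual form in \cite{CP}. The link between large deviations and KPP fronts goes back to \cite{GF}, and subadditivity is applied to KPP spreading in, for instance, \cite{Zla}. Lemma \ref{contract} is an explicit version of the part metric argument of \cite{KN} and \cite[Proposition 3.4]{KS2}, and Lemma \ref{behind} corresponds to \cite[Lemma 5.1]{KS2}.

Section 2 contains the hypotheses and statements, and section 3 the linear theory. Time periodic solutions are treated in section 4 and spreading in section 5.

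\section{Notation, Hypotheses, and Main Results}

This section fixes the setting and states the three theorems.

\subsection{Notation, hypotheses, and definitions}

Let $X$ be the space of bounded uniformly continuous functions on $\cH$, with the supremum norm $\|\cdot\|$. Put $X^+=\{u\in X: u\ge0\}$ and $X^{++}=\{u\in X:\inf u>0\}$. For $\xi\in S^{N-1}$, put
$$
X^+(\xi)=\{u\in X^+:\ \liminf_{x\cdot\xi\to-\infty}u(x)>0,\ \ u(x)=0\text{ for }x\cdot\xi\gg1\}.
$$
We write $B_r(y)=\{x\in\cH:|x-y|\le r\}$ and $e_q(x)=e^{-q\cdot x}$ for $q\in\RR^N$. The lattice of spatial periods is $\Gamma=p_1\ZZ\times\dots\times p_N\ZZ\subset\cH$, where $p_i>0$.

\medskip
\noindent{\bf(H0)} {\it $f$ is $T$-periodic in $t$. For each $M$, the functions $f$ and $f_u$ are bounded and uniformly continuous on $\RR\times\cH\times[0,M]$. There is $M_0>0$ such that $f<0$ for $u\ge M_0$, and $\sup_{t,x}f_u(t,x,u)<0$ for each $u\ge0$.}

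\medskip
\noindent{\bf(H1)} {\it $f_0$ satisfies (H0) and is $\Gamma$-periodic in $x$, and $f-f_0\to0$ as $|x|\to\infty$, locally uniformly in $(t,u)$.}

\begin{remark}
These are the hypotheses used in \cite{KS2}, without differentiability in $t$. Boundedness is implicit there, since the equation is posed on $X$. The last condition of (H0) is printed there with $\inf$, but the proof of \cite[Proposition 3.4]{KS2} uses $\sup$, and with $\inf$ uniqueness would fail. Indeed, for $\cA=\Delta$ on $\RR^3$, let $v=\frac14(1+(1+|x|^2)^{-1/2})$ and $f=\frac{-\Delta v}{v(1-v)}(1-u)$. Then $f_u<0$ everywhere, and both $v$ and $1$ are stationary solutions.
\end{remark}

Solutions are mild solutions with values in $X$, and $u(t,x;u_0)$ is the solution of \eqref{main} that equals $u_0$ at $t=0$. We often omit the variable $x$.

Let $\cX_p$ be the space of continuous functions on $\RR\times\cH$ that are $T$-periodic in $t$ and $\Gamma$-periodic in $x$. Set $a=f_0(\cdot,\cdot,0)$ and $\cA_q\phi=e_{-q}\cA(e_q\phi)$. Regarding $-\partial_t+\cA_q+a$ as a closed operator on $\cX_p$, define
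$$
\lambda(q)=\sup\{\operatorname{Re}\zeta:\zeta\in\sigma(-\partial_t+\cA_q+a)\},\qquad
c_0^*(\xi)=\inf_{\mu>0}\frac{\lambda(\mu\xi)}{\mu}.
$$
Thus $\lambda(\mu\xi)$ is the number $\lambda_{\xi,\mu}(a)$ of \cite{KS2}, and $\lambda(0)>0$ expresses the linear instability of zero for \eqref{per}.

\begin{definition}
A {\rm time periodic strictly positive solution} is a solution on $\RR\times\cH$ that is $T$-periodic in $t$ and has a positive infimum.
\end{definition}

\begin{definition}
The number $c^*(\xi)$ is the {\rm spreading speed} in the direction $\xi$ if, for all $u_0\in X^+(\xi)$ and all $c<c^*(\xi)<c'$,
$$
\liminf_{t\to\infty}\inf_{x\cdot\xi\le ct}u(t,x;u_0)>0,\qquad
\lim_{t\to\infty}\sup_{x\cdot\xi\ge c't}u(t,x;u_0)=0.
$$
\end{definition}

\subsection{Main results}

The theorems are numbered as in \cite{KS2}.

\begin{theorem}[Time periodic strictly positive solutions]\label{thm1}
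Assume (H0).
\begin{itemize}
\item[(1)] Equation \eqref{main} has at most one time periodic strictly positive solution.
\item[(2)] Such a solution $u^*$ is stable. For each $u_0\in X^{++}$ there are $C,\nu>0$ such that, for every $\tau\in\RR$, the solution with $u(\tau)=u_0$ satisfies $\|u(t+\tau)-u^*(t+\tau)\|\le Ce^{-\nu t}$ for $t\ge0$.
\item[(3)] If (H1) holds and $\lambda(0)>0$, then $u^*$ exists. The corresponding solution $u_0^*$ of \eqref{per} also exists, and it belongs to $\cX_p$.
\item[(4)] Under the assumptions of (3), $\sup_{t\in\RR}|u^*(t,x)-u_0^*(t,x)|\to0$ as $|x|\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}[Spreading speeds]\label{thm2}
Assume (H0), (H1), and $\lambda(0)>0$. Let $\xi\in S^{N-1}$ and $u_0\in X^+(\xi)$. Then, as $t\to\infty$,
\begin{itemize}
\item[(1)] $\sup_{x\cdot\xi\le ct}|u(t,x;u_0)-u^*(t,x)|\to0$ for every $c<c_0^*(\xi)$;
\item[(2)] $\sup_{x\cdot\xi\ge ct}u(t,x;u_0)\to0$ for every $c>c_0^*(\xi)$, provided that $c>0$ or $f=f_0$.
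\end{itemize}
Hence $c_0^*(\xi)$ is the spreading speed of \eqref{per}, and it is the spreading speed of \eqref{main} whenever $c_0^*(\xi)\ge0$.
\end{theorem}

In \cite{KS2} these limits are defined for $c>0$, and for such $c$ statements (1) and (2) are the whole of \cite[Theorem 2.2]{KS2}. The sign of $c_0^*(\xi)$ is not discussed there. Remark \ref{sharp} shows that it can be negative, and that the equality of speeds then fails for some $f$. So the sign condition cannot be removed.

\begin{theorem}[Spreading features]\label{thm3}
Assume (H0), (H1), and $\lambda(0)>0$. Let $u_0\in X^+$, $\xi\in S^{N-1}$, and $\sigma,r>0$. The following limits hold as $t\to\infty$.
\begin{itemize}
\item[(1)] If $u_0=0$ for $|x\cdot\xi|\gg1$ and $c>\max\{c_0^*(\xi),c_0^*(-\xi)\}$, then $\sup_{|x\cdot\xi|\ge ct}u(t,x;u_0)\to0$.
\item[(2)] If $u_0\ge\sigma$ for $|x\cdot\xi|\le r$ and $0<c<\min\{c_0^*(\xi),c_0^*(-\xi)\}$, then
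$$\sup_{|x\cdot\xi|\le ct}|u(t,x;u_0)-u^*(t,x)|\to0.$$
\item[(3)] If $u_0=0$ for $|x|\gg1$ and $c>\sup_{S^{N-1}}c_0^*$, then $\sup_{|x|\ge ct}u(t,x;u_0)\to0$.
\item[(4)] If $u_0\ge\sigma$ for $|x|\le r$ and $0<c<\inf_{S^{N-1}}c_0^*$, then $\sup_{|x|\le ct}|u(t,x;u_0)-u^*(t,x)|\to0$.
\end{itemize}
\end{theorem}

\section{Preliminaries}

This section collects the linear estimates. Throughout the paper, $C$ denotes a positive constant that may change from line to line.

\subsection{Comparison and positivity}

In all three cases, $P_t=e^{t\cA}$ has the form $P_t\phi(x)=\int\phi(x+y)\,\pi_t(dy)$ for a probability measure $\pi_t$. Moreover $P_te_q=e^{th(q)}e_q$, where $h(q)=(\cA e_q)(0)$ is continuous in $q$.

For a bounded continuous coefficient $b$, the solution of $w_t=\cA w+bw+F$ is
\begin{equation}\label{duhamel}
w(t)=U_b(t,s)w(s)+\int_s^tU_b(t,r)F(r)\,dr,
\end{equation}
where $U_b$ is the evolution operator for $F=0$. When $b\ge0$, every term in the Picard series for $U_b$ is a positive integral operator, and adding a constant $k$ to $b$ multiplies $U_b(t,s)$ by $e^{k(t-s)}$. So for every $b$, the operator $U_b$ is given by integration against positive measures, and it is nondecreasing in $b$. In particular, for all continuous $\phi\ge0$, bounded or not,
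\begin{equation}\label{sandwich}
e^{-L(t-s)}P_{t-s}\phi\le U_b(t,s)\phi\le e^{L(t-s)}P_{t-s}\phi\qquad\text{if }|b|\le L.
\end{equation}

Applying \eqref{duhamel} to the difference of a super-solution and a sub-solution gives the usual comparison principle for \eqref{main}. Hence data with values in $[0,M]$, where $M\ge M_0$, yield global solutions with values in $[0,M]$. Once such an $M$ is fixed, $L$ denotes a bound on this range for $|f|$, $|f_u|$, $|\partial_u(uf)|$ and, under (H1), for the same quantities formed with $f_0$. A solution of \eqref{main} solves the linear equation with $b=f(t,x,u)$, so the next proposition applies to it.

\begin{proposition}[Positivity]\label{pos}
Given $L,r,\rho>0$ and $\tau\ge T$, there is $\eta\in(0,1]$ with the following property. If $|b|\le L$, $y\in\cH$, $\phi\in X^+$, and $\phi\ge\sigma>0$ on $B_r(y)$, then $U_b(s+t,s)\phi\ge\eta\sigma$ on $B_\rho(y)$ for $T\le t\le\tau$.
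\end{proposition}

\begin{proof}
By \eqref{sandwich}, we need a positive lower bound for $\pi_t(B_r(x))$ when $x\in B_\rho(0)$ and $T\le t\le\tau$. For the heat kernel this is clear. In the other two cases $\pi_t=e^{-mt}\sum_{n\ge0}t^nJ^{*n}/n!$, where $J$ is $\kappa(y)\,dy$ or $\sum a_k\delta_k$, and $m$ is the mass of $J$. Thus $\pi_t\ge e^{-m\tau}\pi_T$, and the support of $\pi_T$ is all of $\cH$. It remains to cover $B_\rho(0)$ by finitely many balls of radius $r/2$.
\end{proof}

Under (H1) we measure the inhomogeneity by
$$
d(x)=\sup_{t\in\RR,\ 0\le u\le M}|f(t,x,u)-f_0(t,x,u)|,\qquad d_\tau=\int_0^\tau P_td\,dt.
$$
The function $d$ is bounded and vanishes at infinity. By dominated convergence, so does $d_\tau$ for each $\tau$. If $u$ solves \eqref{main} and $\tilde u$ solves \eqref{per}, both with values in $[0,M]$, then $u-\tilde u$ solves a linear equation with $|b|\le L$ and $|F|\le Md$. Therefore
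\begin{equation}\label{local}
|u(s+\tau)-\tilde u(s+\tau)|\le e^{L\tau}\big(P_\tau|u(s)-\tilde u(s)|+Md_\tau\big).
\end{equation}
If both functions solve \eqref{main}, the term $Md_\tau$ is absent.

\subsection{Growth rates of the periodic linear equation}

For the rest of this section we assume (H1). We write $U=U_a$ and $\Phi=U(T,0)$. These operators commute with translations by $\Gamma$.

\begin{proposition}[Growth rates]\label{rate}
\begin{itemize}
\item[(1)] If $\beta>\lambda(q)$, then $U(t,s)e_q\le Ce^{\beta(t-s)}e_q$ for all $t\ge s$.
\item[(2)] If $\Phi^ne_q\le Ce^{\beta nT}e_q$ for all $n\ge1$, then $\lambda(q)\le\beta$.
\item[(3)] If $\lambda(0)>0$, then $c_0^*(\xi)$ is finite and $c_0^*(\xi)+c_0^*(-\xi)\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
The operator $-\partial_t+\cA_q+a$ generates the positive $C_0$-semigroup
$$
(S_t\phi)(s)=e_{-q}\,U(s,s-t)\big[e_q\phi(s-t)\big]
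$$
on $\cX_p=C(\RR/T\ZZ\times\cH/\Gamma)$. For a positive $C_0$-semigroup on $C(K)$ with $K$ compact, the spectral bound of the generator equals $\lim_{t\to\infty}t^{-1}\ln\|S_t\|$ (see \cite{Der}, or \cite{AG} for a short proof). Since $\|S_t\|=\|S_t1\|$, we get
$$
\lambda(q)=\lim_{t\to\infty}\frac1t\ln\sup_{s\in\RR}\|e_{-q}U(s+t,s)e_q\|.
$$
This gives (1). It also gives (2), because by \eqref{sandwich} a fraction of a period contributes a bounded factor. By H\"older's inequality, the formula shows that $\lambda$ is convex. So $\lambda(0)>0$ implies $\lambda(\mu\xi)/\mu+\lambda(-\mu'\xi)/\mu'>0$ for all $\mu,\mu'>0$, which proves (3).
\end{proof}

\subsection{Growth steps}

Fix $D>0$ such that every point of $\RR^N$ is within distance $D$ of $\Gamma$. Fix a bump $g\in X$ with $0\le g\le1$, $g=1$ on $B_D(0)$, and $g=0$ outside $B_{D+1}(0)$, and write $g_y=g(\cdot-y)$. For integers $n\ge1$ and $z\in\Gamma$, put
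$$
G(n,z)=\ln\min_{B_{D+1}(z)}\Phi^ng.
$$
This is finite by Proposition \ref{pos}. Applying $\Phi^{n'}$ to the inequality $\Phi^ng\ge e^{G(n,z)}g_z$, we obtain
\begin{equation}\label{super}
G(n+n',z+z')\ge G(n,z)+G(n',z').
\end{equation}

\begin{definition}
A {\rm growth step} is a pair $(n,z)$ with $G(n,z)>0$ and $z\ne0$. Its {\rm velocity} is $z/(nT)$.
\end{definition}

We first show that $G$ controls $\lambda$. Since $\cA$ need not be smoothing, we use small translations of the equation in place of a Harnack inequality.

\begin{proposition}\label{dual}
If $G(n,z)\le\beta nT-q\cdot z$ for all $(n,z)$, then $\lambda(q)\le\beta$.
\end{proposition}

\begin{proof}
Fix $\epsilon\in(0,1)$. The constants $C$ below may depend on $\epsilon$, but not on $n$ or $x$. Choose $r>0$ such that $a(t,x+y)\ge a(t,x)-\epsilon$ for all $(t,x)$ and all $y\in B_r(0)$. For such $y$, the function $(U(t,0)g_y)(x+y)$ solves the linear equation with coefficient $a(t,x+y)$ and initial value $g$. Also $\Phi g\ge\eta g_y$ by Proposition \ref{pos}. Hence
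$$
(\Phi^{n+1}g)(x+y)\ge\eta\,(\Phi^ng_y)(x+y)\ge\eta e^{-\epsilon nT}(\Phi^ng)(x),\qquad y\in B_r(0).
$$
Take $z\in\Gamma$ with $|z-x|\le D$. By Proposition \ref{pos}, one more period extends this lower bound from $B_r(x)$ to $B_{D+1}(z)$, up to a constant factor. Thus
\begin{equation}\label{fine}
(\Phi^ng)(x)\le Ce^{\epsilon nT+G(n+2,z)}\le Ce^{(\beta+\epsilon)nT}e_q(x).
\end{equation}

Next, $g\le Ce_{q+\omega}$ for all $\omega\in S^{N-1}$. Using \eqref{sandwich} and choosing $\omega$ with $\omega\cdot x=|x|$, we find
\begin{equation}\label{crude}
(\Phi^ng)(x)\le Ce^{\beta'nT-|x|}e_q(x),\qquad\text{where }\beta'=\sup|a|+\max_{|\omega|=1}h(q+\omega).
\end{equation}
The geometric mean of \eqref{fine} and \eqref{crude}, with weights $1-\epsilon$ and $\epsilon$, gives
$$
(\Phi^ng)(x)\le Ce^{\beta_\epsilon nT-\epsilon|x|}e_q(x),\qquad\beta_\epsilon=(1-\epsilon)(\beta+\epsilon)+\epsilon\beta'.
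$$
Since $e_q\le C\sum_{z\in\Gamma}e_q(z)g_z$, it follows that
$$
(\Phi^ne_q)(x)\le Ce^{\beta_\epsilon nT}e_q(x)\sum_{z\in\Gamma}e^{-\epsilon|x-z|}\le Ce^{\beta_\epsilon nT}e_q(x).
$$
By Proposition \ref{rate}(2), $\lambda(q)\le\beta_\epsilon$. Now let $\epsilon\to0$.
\end{proof}

\begin{proposition}[Existence of growth steps]\label{steps}
If $\lambda(0)>0$ and $c<c_0^*(\xi)$, then there is a growth step whose velocity $v$ satisfies $v\cdot\xi>c$.
\end{proposition}

\begin{proof}
Put $\ell(n,z)=z\cdot\xi-cnT$. By \eqref{super}, the planar set
$$
S=\{(s,\ell(n,z)):\ n\ge1,\ z\in\Gamma,\ s\le G(n,z)\}
$$
is closed under addition. Suppose that $S$ misses the quadrant $(0,\infty)^2$. Then so does its convex hull: a convex combination in the open quadrant could be taken with rational weights, and clearing denominators would give a point of $S$ there. Separating these two convex sets, we obtain $\alpha,\mu\ge0$, not both zero, with $\alpha G+\mu\ell\le0$. Since $\ell$ takes positive values, $\alpha\ne0$, and we may assume $\alpha=1$. Proposition \ref{dual} then gives $\lambda(\mu\xi)\le c\mu$. This contradicts $\lambda(0)>0$ if $\mu=0$, and $c<c_0^*(\xi)$ if $\mu>0$.

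So $G$ and $\ell$ are both positive at some $(n,z)$. If $z=0$, fix $z'\in\Gamma\setminus\{0\}$. By \eqref{super}, both are also positive at $(kn+1,z')$ for large $k$.
\end{proof}

\section{Time Periodic Strictly Positive Solutions}

This section contains the proof of Theorem \ref{thm1}.

\subsection{Uniqueness and stability}

Only (H0) is needed in this subsection.

\begin{lemma}\label{contract}
Let $0<\delta\le M$ and $M\ge M_0$. There is $\nu>0$ with the following property. If $u,v$ solve \eqref{main} for $t\ge s$, with $\delta\le u(s)\le M$ and $\delta\le v(t)\le M$ for all $t\ge s$, then
$$
\|u(t)-v(t)\|\le\frac M\delta\,e^{-\nu(t-s)}\|u(s)-v(s)\|,\qquad t\ge s.
$$
\end{lemma}

\begin{proof}
The function $u\mapsto\sup_{t,x}f_u$ is continuous and negative, so there is $\nu>0$ with $f_u\le-\nu/\delta$ for $0\le u\le M^2/\delta$. Let $\theta$ solve $\theta'=\nu\theta(1-\theta)$ with $0<\theta(s)\le M/\delta$, that is,
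\begin{equation}\label{logistic}
\frac1{\theta(t)}-1=\Big(\frac1{\theta(s)}-1\Big)e^{-\nu(t-s)}.
\end{equation}
By the mean value theorem, for some $\zeta$ between $v$ and $\theta v$,
$$
(\theta v)_t-\cA(\theta v)-\theta vf(t,x,\theta v)=\theta v(1-\theta)\big[\nu+vf_u(t,x,\zeta)\big].
$$
The bracket is nonpositive. So $\theta v$ is a sub-solution if $\theta(s)\le1$ and a super-solution if $\theta(s)\ge1$. Choosing $\theta_-(s)=\min\{1,\inf u(s)/v(s)\}$ and $\theta_+(s)=\max\{1,\sup u(s)/v(s)\}$, we get $\theta_-v\le u\le\theta_+v$. By \eqref{logistic},
$$
\|v(t)/u(t)-1\|\le e^{-\nu(t-s)}\|v(s)/u(s)-1\|.
$$
The lemma follows because $u(t)\le M$ and $u(s)\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(1) and (2)]
Apply Lemma \ref{contract} with $v=u^*$ and $s=\tau$, where $\delta$ and $M$ bound both $u_0$ and $u^*$. The same $\delta$ and $M$ can be used for all $u_0$ near $u^*(\tau)$, so we obtain stability as well as convergence. By (2), the difference of two time periodic strictly positive solutions tends to zero. Being periodic, it vanishes.
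\end{proof}

\subsection{Existence}

From here to the end of the paper we assume (H0), (H1), and $\lambda(0)>0$. We first carry a single growth step over to \eqref{main}, and then chain the steps.

\begin{lemma}\label{onestep}
For each growth step $(n,z)$ there are $\sigma_0,\eta\in(0,1]$ and $R>0$ such that, for $0<\sigma\le\sigma_0$ and $y\in\Gamma$,
$$
u(nT;\sigma g_y)\ge\begin{cases}\sigma g_{y+z}&\text{if }|y|>R,\\ \eta\sigma g_{y+z}&\text{if }|y|\le R.\end{cases}
$$
\end{lemma}

\begin{proof}
Take $M=\max\{1,M_0\}$ and $u=u(\cdot;\sigma g_y)$, so that $u(t)\le\sigma e^{Lt}$. Then $u_t=\cA u+au+F$, where $|F|\le(d+Lu)u\le C\sigma(d+\sigma)$ for $0\le t\le nT$. By \eqref{duhamel} and \eqref{sandwich},
$$
u(nT)\ge\sigma\big[e^{G(n,z)}-C(d_{nT}+\sigma)\big]\quad\text{on }B_{D+1}(y+z),
$$
with $C$ independent of $y$ and $\sigma$. The bracket exceeds $1$ when $\sigma$ is small and $|y|$ is large. The bound with the factor $\eta$ follows from Proposition \ref{pos}.
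\end{proof}

\begin{lemma}\label{walk}
Let $V$ be the convex hull of the velocities of growth steps $(n_1,z_1),\dots,(n_k,z_k)$. Let $u_0\in X^+$ and $Y\subset\RR^N$, and suppose that there are $\sigma,\rho>0$ such that
\begin{equation}\label{seed}
\text{every point of $Y$ is within distance $\rho$ of a point where $u_0\ge\sigma$.}
\end{equation}
Then there is $\delta>0$ such that $u(t,x;u_0)\ge\delta$ for all $t\ge2T$ and all $x\in\cH\cap(Y+tV)$.
\end{lemma}

\begin{proof}
Choose $\sigma_0,\eta,R$ as in Lemma \ref{onestep}, common to the $k$ steps. By \eqref{seed}, the uniform continuity of $u_0$, and Proposition \ref{pos}, there is $\sigma_1\in(0,\sigma_0]$ such that $u(T;u_0)\ge\sigma_1g_y$ for all $y\in\Gamma$ within distance $D$ of $Y$.

Write $x=x_0+t\sum_i\alpha_iz_i/(n_iT)$ with $x_0\in Y$, $\alpha_i\ge0$, and $\sum_i\alpha_i=1$. Pick $y\in\Gamma$ with $|y-x_0|\le D$, and put $j_i=\lfloor\alpha_i(t-2T)/(n_iT)\rfloor$. Starting from $y$ at time $T$, take the first step $j_1$ times, then the second step $j_2$ times, and so on. The starting points of the steps of type $i$ form an arithmetic progression with difference $z_i\ne0$. Hence at most $m=\sum_i(1+2R/|z_i|)$ steps start in $B_R(0)$, whatever $t$ and $x$ are. Every step starts at a multiple of $T$, so Lemma \ref{onestep} and the comparison principle give
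$$
u(t';u_0)\ge\eta^m\sigma_1g_{y'},\qquad t'=T+T\sum_ij_in_i,\quad y'=y+\sum_ij_iz_i.
$$
By the choice of the $j_i$,
$$
T\le t-t'\le T+T\sum_in_i,\qquad|x-y'|\le D+3\sum_i|z_i|.
$$
These bounds do not depend on $(t,x)$, so Proposition \ref{pos} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(3)]
A growth step exists by Propositions \ref{rate}(3) and \ref{steps}. Lemma \ref{walk} with $u_0=1$ and $Y=\RR^N$ shows that $v=u(\cdot;1)$ is at least some $\delta>0$ for $t\ge2T$. Lemma \ref{contract}, applied to $v(\cdot+T)$ and $v$, gives $\|v(t+T)-v(t)\|\le Ce^{-\nu t}$. So $v(t+nT)$ converges in $X$ as $n\to\infty$, locally uniformly in $t$, and the limit is a $T$-periodic solution $u^*\ge\delta$. The case $f=f_0$ yields $u_0^*$. Its translates by $\Gamma$ also solve \eqref{per}, so they equal $u_0^*$ by (1).
\end{proof}

\subsection{Tail property}

\begin{proof}[Proof of Theorem \ref{thm1}(4)]
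Let $\tilde u$ solve \eqref{per} with $\tilde u(0)=u^*(0)$. On the time interval $[\tau,\tau+T]$, compare $\tilde u$ with $u^*$ by \eqref{local}, and with $u_0^*$ by (2). Since $u^*$ and $u_0^*$ are $T$-periodic, this gives
$$
\sup_{t\in\RR}|u^*(t,x)-u_0^*(t,x)|\le Me^{L(\tau+T)}d_{\tau+T}(x)+Ce^{-\nu\tau}.
$$
Let $|x|\to\infty$, and then $\tau\to\infty$.
\end{proof}

\section{Spreading Speeds}

Theorems \ref{thm2} and \ref{thm3} need two more lemmas, one for each side of the front.

\begin{lemma}\label{behind}
Let $\psi(x)$ be $x\cdot\xi$, $|x\cdot\xi|$, or $|x|$. Let $u_0\in X^+$, and suppose that $u(t,x;u_0)\ge\delta>0$ whenever $t\ge2T$ and $\psi(x)\le c't$. Then, for every $c<c'$,
$$
\sup_{\psi(x)\le ct}|u(t,x;u_0)-u^*(t,x)|\to0\quad\text{as }t\to\infty.
$$
\end{lemma}

\begin{proof}
Write $u=u(\cdot;u_0)$. We may assume that $\delta\le u^*\le M$ and $u\le M$. For $\tau>0$ and $t\ge\tau+2T$, let $\tilde u$ solve \eqref{main} with $\tilde u(t-\tau)=\max\{u(t-\tau),\delta\}$. Suppose that $\psi(x)\le ct$. Since $\psi$ is $1$-Lipschitz, $\tilde u(t-\tau)$ and $u(t-\tau)$ agree within distance $(c'-c)t-c'\tau$ of $x$. Comparing $\tilde u$ with $u$ by \eqref{local}, and with $u^*$ by Lemma \ref{contract}, we get
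$$
|u(t,x)-u^*(t,x)|\le\delta e^{L\tau}\,\pi_\tau\{y:|y|>(c'-c)t-c'\tau\}+\frac{M^2}\delta e^{-\nu\tau}.
$$
Let $t\to\infty$, and then $\tau\to\infty$.
\end{proof}

\begin{lemma}\label{ahead}
Let $u_0\in X^+$ vanish for $x\cdot\xi\gg1$, and let $c>c_0^*(\xi)$. If $c>0$ or $f=f_0$, then $\sup_{x\cdot\xi\ge ct}u(t,x;u_0)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Choose $\mu,\epsilon>0$ and $\beta$ such that $\lambda(\mu\xi)+\epsilon<\beta<c\mu$, with $\beta>0$ if $c>0$. Put $q=\mu\xi$. We treat the inhomogeneity as a source term:
$$
uf(t,x,u)\le(a+d)u\le(a+\epsilon)u+M(d-\epsilon)^+.
$$
The function $(d-\epsilon)^+$ is bounded and has bounded support, so it is at most $Ce_q$. Likewise $u_0\le Ce_q$. By \eqref{duhamel} and Proposition \ref{rate}(1),
$$
u(t;u_0)\le C\Big(e^{\beta t}+\int_0^te^{\beta s}\,ds\Big)e_q,
$$
and the integral is absent if $f=f_0$. In either case $u(t,x;u_0)\le Ce^{(\beta-c\mu)t}$ for $x\cdot\xi\ge ct$.
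\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}
(1) Let $c<c'<c_0^*(\xi)$. Proposition \ref{steps} gives a growth step with velocity $v$ such that $v\cdot\xi>c'$. The half space $Y=\{x\cdot\xi\le0\}$ satisfies \eqref{seed}, and $Y+tv$ contains $\{x\cdot\xi\le c't\}$. Apply Lemmas \ref{walk} and \ref{behind}.

(2) This is contained in Lemma \ref{ahead}.
\end{proof}

\begin{remark}\label{sharp}
Negative speeds do occur. For $\cH=\ZZ$, $a_1=9$, $a_{-1}=1$, and $f_0=1-u$, we have $\lambda(q)=9e^{-q}+e^q-9$. So $\lambda(0)=1$ and $\lambda(\ln3)=-3$, and therefore $c_0^*(1)<0$.

For every $\cA$ and $f_0$, some localized perturbation rules out a negative speed. Let $\phi=\frac12((1-|x|^2)^+)^3$. Then $\cA\phi\ge-C\phi$. This is clear for the two jump operators, and for $\Delta$ it holds because $\phi$ is subharmonic near $|x|=1$. For large $C'$, the function $f=f_0+C'(2-|x|)^+(1-u)$ satisfies (H0) and (H1) and makes $\phi$ a stationary sub-solution. If $u_0\in X^+(\xi)$ and $u_0\ge\phi$, then $u(t,0;u_0)\ge\frac12$ for all $t\ge0$. So the limit in Theorem \ref{thm2}(2) fails for every $c\le0$.
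\end{remark}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}
(1) By Proposition \ref{rate}(3), $c>0$. Apply Lemma \ref{ahead} in the directions $\xi$ and $-\xi$.

(2) Let $c<c'<\min\{c_0^*(\xi),c_0^*(-\xi)\}$. Take growth steps with velocities $v_\pm$ such that $\pm v_\pm\cdot\xi>c'$. Let $V$ be the segment from $v_-$ to $v_+$, and let $Y=\xi^\perp$. Then $Y+tV$ contains $\{|x\cdot\xi|\le c't\}$, so Lemmas \ref{walk} and \ref{behind} give the result once \eqref{seed} is checked.

For $\cH=\RR^N$, \eqref{seed} is obvious. For $\cH=\ZZ^N$, the set $\{y\cdot\xi:y\in\ZZ^N,\ |y\cdot\xi|\le\sqrt N\}$ is bounded. Hence there is a finite set $Z\subset\ZZ^N$ such that each of these numbers is within $r$ of $z\cdot\xi$ for some $z\in Z$. Given $x\in Y$, take $y\in\ZZ^N$ with $|y-x|\le\sqrt N$, and the corresponding $z$. Then $u_0(y-z)\ge\sigma$, and $y-z$ is within $\sqrt N+\max_{z'\in Z}|z'|$ of $x$.

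(3) Let $\sup c_0^*<c'<c$, so that $c'>0$ by Proposition \ref{rate}(3). By compactness of the sphere, there are finitely many directions $\xi_j$ such that the half spaces $\{x\cdot\xi_j\ge c't\}$ cover $\{|x|\ge ct\}$ for all $t>0$. Apply Lemma \ref{ahead} to each $\xi_j$.

(4) Let $c<c'<\inf c_0^*$. By Proposition \ref{steps}, the open sets $\{\xi:v\cdot\xi>c'\}$ cover $S^{N-1}$ as $v$ ranges over the velocities of growth steps. Choose a finite subcover, and let $V$ be the convex hull of the corresponding velocities. Its support function exceeds $c'$ on $S^{N-1}$, so $V$ contains $\{|x|\le c'\}$. Apply Lemma \ref{walk} with $Y=\{0\}$, and then Lemma \ref{behind}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} S. Arora and J. Gl\"uck, Stability of (eventually) positive semigroups on spaces of continuous functions, {\it C. R. Math. Acad. Sci. Paris} {\bf 360} (2022), 771--775.

\bibitem{BHN} H. Berestycki, F. Hamel, and G. Nadin, Asymptotic spreading in heterogeneous diffusive excitable media, {\it J. Funct. Anal.} {\bf 255} (2008), 2146--2189.

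\bibitem{BN} H. Berestycki and G. Nadin, Asymptotic spreading for general heterogeneous Fisher--KPP type equations, {\it Mem. Amer. Math. Soc.} {\bf 280} (2022).

\bibitem{CP} R. Cerf and P. Petit, A short proof of Cram\'er's theorem in $\RR$, {\it Amer. Math. Monthly} {\bf 118} (2011), 925--931.

\bibitem{Der} R. Derndinger, \"Uber das Spektrum positiver Generatoren, {\it Math. Z.} {\bf 172} (1980), 281--293.

\bibitem{GF} J. G\"artner and M. I. Freidlin, On the propagation of concentration waves in periodic and random media, {\it Soviet Math. Dokl.} {\bf 20} (1979), 1282--1286.

\bibitem{KS1} L. Kong and W. Shen, Positive stationary solutions and spreading speeds of KPP equations in locally spatially inhomogeneous media, arXiv:1202.1812.

\bibitem{KS2} L. Kong and W. Shen, Liouville type property and spreading speeds of KPP equations in periodic media with localized spatial inhomogeneity, arXiv:1308.0531.

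\bibitem{KN} U. Krause and R. D. Nussbaum, A limit set trichotomy for self-mappings of normal cones in Banach spaces, {\it Nonlinear Anal.} {\bf 20} (1993), 855--870.

\bibitem{LZ1} X. Liang and T. Zhou, Spreading speeds of nonlocal KPP equations in heterogeneous media, arXiv:1807.06295.

\bibitem{LZ2} X. Liang and T. Zhou, Spreading speeds of KPP-type lattice systems in heterogeneous media, arXiv:1809.08552.

\bibitem{Nad} G. Nadin, Existence and uniqueness of the solution of a space-time periodic reaction-diffusion equation, {\it J. Differential Equations} {\bf 249} (2010), 1288--1304.

\bibitem{RS} N. Rawal and W. Shen, Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications, {\it J. Dynam. Differential Equations} {\bf 24} (2012), 927--954.

\bibitem{RSZ} N. Rawal, W. Shen, and A. Zhang, Spreading speeds and traveling waves of nonlocal monostable equations in time and space periodic habitats, arXiv:1307.6576.

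\bibitem{Wei} H. F. Weinberger, On spreading speeds and traveling waves for growth and migration models in a periodic habitat, {\it J. Math. Biol.} {\bf 45} (2002), 511--548.

\bibitem{YZ} T. Yi and X.-Q. Zhao, Propagation dynamics for monotone evolution systems without spatial translation invariance, arXiv:2007.03770.

\bibitem{Zla} A. Zlato\v{s}, Homogenization for time-periodic KPP reactions, arXiv:2203.15962.

\end{thebibliography}

\end{document}
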